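\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\ZZ{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cost}{\mathrm{cost}}

\title{An inconsistency result for phylogeny reconstruction from estimated alignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The standard way to estimate a phylogeny is to align the sequences and then compute a maximum likelihood tree from the alignment. We prove that this procedure is not statistically consistent. Under the TKF91 model of substitutions, insertions and deletions, every binary tree with at least four leaves can be given arbitrarily short edge lengths for which the procedure returns a wrong topology with probability tending to $1$ as the sequence length grows. The result covers progressive alignment and, under explicit conditions, exact sum-of-pairs alignment, with affine gap costs. It holds for every way of breaking ties, with the correct substitution model, and even when the true tree guides the alignment. Discarding gapped columns does not help, nor does replacing maximum likelihood by Bayesian inference.
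\end{abstract}

\section{Introduction}

Molecular sequences evolve by insertions and deletions (indels) as well as by substitutions, so one does not observe which letters of two sequences share an ancestor. Most phylogenies are therefore computed in two phases~\cite{War17,MGA26}. The first phase builds a multiple sequence alignment. It typically seeks a small total cost for mismatches and gaps, either globally~\cite{CL88} or progressively along a guide tree~\cite{FD87}. The second phase treats the columns of the alignment as independent samples from a substitution model, with gaps as missing data, and maximizes the likelihood over trees.

The usual justification for the second phase is statistical consistency: given enough columns, maximum likelihood recovers the tree~\cite{Cha96,TG16}. This guarantee assumes that the alignment is correct. An estimated alignment has a positive fraction of wrong columns however long the sequences are. It has remained to prove or disprove that the two phases together are consistent.

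We answer this question under the TKF91 model~\cite{TKF91}. For progressive and sum-of-pairs alignment with fixed costs, we show that:
\begin{quote}
\begin{center}
\emph{alignment followed by maximum likelihood can reject the true tree with probability tending to $1$, even when all edges are arbitrarily short.}
\end{center}
\end{quote}
More precisely, a wrong topology beats the true one by a margin in log-likelihood that grows linearly with the sequence length. On the trees in question, all but an arbitrarily small fraction of the columns are aligned correctly.

The source of the error is visible in a small example. Suppose that an ancestral word $aa$ is unchanged at leaves $A$ and $B$, becomes $ca$ at leaf $C$, and loses a letter at leaf $D$. The two alignments
\[
\begin{array}{c|cc} A&a&a\\ B&a&a\\ C&c&a\\ D&a&-\end{array}
\qquad\qquad
\begin{array}{c|cc} A&a&a\\ B&a&a\\ C&c&a\\ D&-&a\end{array}
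\]
are equally likely to be correct, but the second has one mismatch fewer and is always preferred. The aligner thus removes columns in which $D$ sides with $A$ and $B$ against $C$. Maximum likelihood reads the shortage as evidence that $C$ and $D$ are siblings. The work in the proof is to show that no other alignment error cancels this effect.

\paragraph{Related work}
The closest earlier work is the simulation study of Hossain, Blackburne, Shah and Whelan~\cite{HBSW15}, who found that estimated alignments cause long branches to attract and presented this as evidence of inconsistency. Other empirical studies of alignment bias include~\cite{Lak91,LSP14}, and \cite{MGA26} is a recent survey. We know of no earlier proof of inconsistency caused by estimating the alignment.

The mathematical results on gaps concern the \emph{true} alignment. Warnow~\cite{War12} showed that treating gaps as missing data can be inconsistent when there are no substitutions. Truszkowski and Goldman~\cite{TG16} proved consistency when edge lengths are positive. McTavish, Steel and Holder~\cite{MSH15} showed that distance methods can fail when indels and substitutions are dependent. In our setting the two processes are independent, and the aligner creates the dependence. Our trees have two non-sibling edges that are longer than the others, as in Felsenstein's counterexample for parsimony~\cite{Fel78}. The failure does not come from a lack of information: the tree is identifiable from unaligned sequences~\cite{Tha06}, and there are methods with proved guarantees that avoid alignment~\cite{DR13}.

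Three ingredients of the proof have precedents. Union bounds showing that optimal alignments of close sequences follow the true alignment appear in~\cite{GS20,CDK21}. Hauser and Matzinger~\cite{HM13} exploited the fact that changing a letter at a place where the optimal alignment is not unique tends to improve the score. Fan, Legried and Roch~\cite{FLR20}, in their study of $k$-mer counts, compared trees that differ only in where one leaf is attached, so that the law of the other leaves drops out.

\paragraph{Organization}
Section~\ref{S:result} defines the model and the two phases, states the theorem and outlines its proof. Section~\ref{S:proof} contains the proof, apart from a counting estimate that is deferred to the appendix. Section~\ref{S:conclude} lists what the theorem leaves open.

\section{Definitions and main result}\label{S:result}

Fix an alphabet with $q\ge2$ letters and a number $n\ge4$ of leaves. All phylogenies are unrooted binary trees with labeled leaves. Two leaves form a \emph{cherry} if they have a common neighbor.

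\paragraph{Probabilistic model of sequence evolution.}
Let $T$ be a phylogeny with positive edge lengths, and fix rates $\lambda\ge0$ and $\mu>0$. An internal vertex is chosen as the root and receives a uniformly random word $X=X_1\cdots X_m$. The word evolves away from the root, independently along diverging edges. Each letter, independently of the others,
\begin{itemize}
\item is replaced by a uniformly chosen different letter at rate $1$;
\item is deleted at rate $\mu$;
\item inserts a uniformly chosen letter immediately to its right at rate $\lambda$.
\end{itemize}
Uniform letters are also inserted at the left end at rate $\lambda$. Each of these events is called a \emph{mutation}. This is the TKF91 process with symmetric substitutions, which for $q=4$ are those of Jukes and Cantor. The data are the words $X^v$ at the leaves $v$.

\paragraph{Alignments.}
An \emph{alignment} of some words is a matrix of letters and gap symbols $-$, with no column made only of gaps, whose rows spell the words when the gaps are erased. It \emph{induces} an alignment on any subset of the rows, obtained by erasing the columns in which these rows have only gaps.

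An alignment of two words costs $s$ for each column with two different letters, and $g_0+g_1\ell$ for each maximal run of $\ell$ gaps in a row. Here $s,g_1>0$ and $g_0\ge0$ are fixed. Write $g=g_0+g_1$. We assume throughout that
\[
s<2g,
\]
so that a mismatch is cheaper than a deletion together with an insertion. The \emph{unit costs} $s=g_1=1$, $g_0=0$ give the edit distance. A reward for matches can be absorbed into $s$ and $g_1$.

\begin{definition}
The \textbf{cost} of an alignment is the sum of the costs of the alignments it induces on pairs of rows. An alignment is \textbf{optimal} if no alignment of the same words costs less.

A \textbf{guide tree} is a rooted binary tree whose leaves are the rows. An alignment is \textbf{progressive} along a guide tree if the following holds at each internal vertex, with $L_1,L_2$ the sets of leaves below its two children: the alignment induced on $L_1\cup L_2$ has least cost among those that induce the same alignments on $L_1$ and on $L_2$.
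\end{definition}

\paragraph{Likelihood.}
Let $T'$ be a phylogeny with edge lengths in $[0,\infty]$. Evolve one uniform letter on $T'$ by substitutions only. The likelihood of a column is the probability that the leaves where the column has a letter show those letters. The likelihood $L(T';\alpha)$ of an alignment $\alpha$ is the product over its columns. A \emph{maximum likelihood tree} maximizes it over topologies and edge lengths.

\paragraph{An inconsistency result.}
Fix two leaves $C$ and $D$. We work in any one of the following three settings, each of which specifies the \emph{admissible} alignments.
\begin{itemize}
\item[(P)] An alignment is admissible if it is progressive along some guide tree in which $D$ is a child of the root. There is no further condition on the parameters.
\item[(S1)] An alignment is admissible if it is optimal, and we assume
\[
\frac{n+1}{n-1}<\frac{2g}{s}<n-1 .
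\]
\item[(S2)] An alignment is admissible if it is optimal, and we assume $\frac{n+1}{n-1}<\frac{2g}{s}$ and $\lambda\le\mu\le\mu_0$. The constant $\mu_0>0$ depends only on $n$, $q$ and the costs, and is given in Section~\ref{S:final}.
\end{itemize}
Unit costs satisfy (S1) for every $n\ge4$, and any costs satisfy it for large $n$. The condition on the costs in (S2) holds for every $n\ge4$ when $g\ge s$.

Let $\mathcal W$ be the set of phylogenies, with edge lengths, in which $C$ and $D$ form a cherry.

\begin{theorem}\label{T:main}
Assume (P), (S1) or (S2), and let $T$ be any topology in which $C$ and $D$ do not form a cherry. For every sufficiently small $t>0$ there are $\eta,\kappa>0$ with the following property. Give the edge at $D$ length $t$, the edge at $C$ any length $\delta\in(0,\eta]$, and all other edges any lengths in $(0,\eta\delta]$. Then, with probability tending to $1$ as $m\to\infty$, every admissible alignment $\alpha$ of the leaf words satisfies
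\begin{equation}\label{E:main}
\max_{T'\in\mathcal W}\log L(T';\alpha)\;\ge\;\max_{T'\notin\mathcal W}\log L(T';\alpha)+\kappa\delta m .
\end{equation}
In particular, no maximum likelihood tree has the topology of $T$. The same holds after erasing from $\alpha$ any set of columns that contain gaps.
\end{theorem}

The conclusion holds for all admissible alignments at once. Ties may therefore be broken in any way, even with knowledge of the true history. In setting (P), the guide tree may depend on the data, or may be the true tree rooted on the edge at $D$. The next statement shows that the condition on the guide tree is met by a standard construction, and that a Bayesian second phase fails as well.

\begin{corollary}\label{C:main}
In Theorem~\ref{T:main}, $\eta$ can be chosen so that the following also hold.
\begin{enumerate}
\item[(a)] With probability tending to $1$, average linkage clustering (UPGMA) of the optimal pairwise costs gives a guide tree in which $D$ is a child of the root.
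\item[(b)] Fix a prior with full support on topologies and positive edge lengths. The posterior probability of the topology of $T$, computed from $L(\cdot\,;\alpha)$, tends to $0$ in probability, uniformly over admissible $\alpha$.
\end{enumerate}
\end{corollary}

\medskip\noindent
{\bf Proof sketch. }
The leaves other than $C$ and $D$ carry nearly the root word, and the word at $C$ differs from it in a sparse set of places. We study how these places affect the alignment of $D$. There are three steps, carried out in Sections~\ref{S:reductions}, \ref{S:local} and~\ref{S:ties}.
\begin{enumerate}
\item \textit{Step 1 (Reductions):} Moving $D$ onto the edge at $C$ increases the likelihood whenever four column counts satisfy one inequality (Lemma~\ref{L:counts}). Where few mutations occur off the edge at $D$, an admissible alignment reduces to an alignment of two words (Lemmas~\ref{L:rows}--\ref{L:indel}).
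\item \textit{Step 2 (Localization):} Every admissible alignment splits at correct columns into short pieces, and pieces with several mutations are rare (Lemmas~\ref{L:loose} and~\ref{L:freq}). The ambiguity shown in the introduction occurs at a fraction of order $\mu t$ of the sites (Lemma~\ref{L:gadgets}).
\item \textit{Step 3 (Breaking ties):} A substitution at $C$ can only pull the alignment of $D$ toward agreement with $C$ (Lemma~\ref{L:ties}). This spares us from classifying the errors made in aligning $D$. It gives a weak form of the required inequality, and the ambiguous sites make it strict (Lemma~\ref{L:four}).
\end{enumerate}
Section~\ref{S:final} combines the steps.

\section{Proof}\label{S:proof}

\subsection{The tree}

Let $e_C$ and $e_D$ be the edges of $T$ at $C$ and $D$. The other $w=n-2\ge2$ leaves are the \emph{background} leaves. We always take $\delta\le\eta\le t$. Put $\rho=\lambda+\mu$. We sort mutations into five types, and let $u_j$ be the following bound on the rate per letter of type $j$, integrated over the tree.
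\begin{center}
\begin{tabular}{c|l|l}
type $j$ & mutation & $u_j$\\\hline
1 & substitution on $e_D$ & $t$\\
2 & indel on $e_D$ & $\rho t$\\
3 & substitution on $e_C$ & $\delta$\\
4 & indel on $e_C$ & $\rho\delta$\\
5 & any mutation on another edge & $2n(1+\rho)\eta\delta$
\end{tabular}
\end{center}

\noindent{\bf Notation. }
A column is \emph{regular} if its background entries are all equal, possibly to a gap. We write a regular column as a triple, listing the background entry, the entry of $C$ and the entry of $D$. A column is \emph{variable} if its $n-1$ entries outside row $D$ are not all equal. Let
\[
N_{000},\quad N_{001},\quad N_{011},\quad N_{010}
\]
be the numbers of regular columns of the forms $(a,a,a)$, $(a,a,c)$, $(a,c,c)$ and $(a,c,a)$, where $a$ and $c$ range over distinct letters. Set
\[
R=(q-1)N_{000}/N_{001}.
\]

Unless stated otherwise, constants in $O(\cdot)$ depend only on $n$, $q$, $\lambda$, $\mu$ and the costs. The notation $o(\cdot)$ refers to $\eta\to0$ with $t$ fixed, uniformly in $m$, the alignment and the permitted edge lengths. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $m\to\infty$ with the tree fixed.

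\subsection{Reductions}\label{S:reductions}

The lemmas of this subsection are deterministic.

\subsubsection{Reduction to four column counts}

\begin{lemma}[Reduction to column counts]\label{L:counts}
Let $H\ge2$ and $\kappa=1/(32H^5)$. Suppose that $\delta\le\eta$ and that $\eta$ is small enough in terms of $H$, $n$ and $q$. Then \eqref{E:main} holds for every alignment such that
\begin{enumerate}
\item[(i)] there are at most $Hm$ columns, at most $H\delta m$ variable columns and at most $H\eta\delta m$ irregular columns;
\item[(ii)] $N_{000}\ge m/H$ and $2\le R\le H$;
\item[(iii)] $RN_{011}-N_{010}\ge\delta m/H$.
\end{enumerate}
Moreover, the margin in \eqref{E:main} is achieved by a tree in $\mathcal W$ whose edge lengths are bounded in terms of $H$, $n$ and $q$.
\end{lemma}

\begin{proof}
In this proof, constants depend on $H$, $n$ and $q$. Let $T'$ maximize the likelihood outside $\mathcal W$. We first locate its edge lengths and then improve on it.

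\emph{The edge lengths of $T'$.} Let $\nu$ be the probability under $T'$ that the leaves other than $D$ do not all agree. Let $\psi$ be the conditional probability, given that they agree, that $D$ differs from them. The columns that are not variable have the forms $(a,a,a)$, $(a,a,c)$, $(a,a,-)$ and $(-,-,a)$, with likelihoods
\[
\frac{(1-\nu)(1-\psi)}{q},\qquad \frac{(1-\nu)\psi}{q(q-1)},\qquad\frac{1-\nu}{q},\qquad\frac1q .
\]
Let $\Lambda$ be the total log-likelihood of these columns when $\nu=0$ and $\psi$ equals
\[
\hat\psi=\frac{N_{001}}{N_{000}+N_{001}}=\frac{q-1}{R+q-1}.
\]
By (ii), $\hat\psi$ lies in a fixed compact subset of $(0,1-1/q)$. Variable columns have likelihood at most $1$, so Pinsker's inequality gives
\[
\log L(T';\alpha)\le\Lambda-(N_{000}+N_{001})\big(\nu+2(\psi-\hat\psi)^2\big).
\]
For comparison, keep the topology of $T'$, let the ends of the edge at $D$ differ with probability $\hat\psi$, and give every other edge length $\delta$. Each variable column then has likelihood at least $\delta^{O(1)}$, and by (i) the log-likelihood is at least $\Lambda-O(\delta\log(1/\delta))m$. Hence $T'$ has
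\[
\nu=O(\delta\log(1/\delta)),\qquad\psi=\hat\psi+o(1).
\]

Let $T^-$ be $T'$ without the edge at $D$, and let $\tau$ be its total length. Any two leaves of $T^-$ differ with probability at most $\nu$, so $\tau=O(\delta\log(1/\delta))$. The transition matrix $M$ of the edge at $D$ therefore satisfies
\begin{equation}\label{E:M}
M(a,a)/M(a,c)=R+o(1)\qquad(a\ne c).
\end{equation}

Adding $\varepsilon$ to an edge length multiplies the likelihood of each column by at least $e^{-\varepsilon}$, the probability of no substitution on the added piece. We add $\delta^{3/2}$ to the edge at $C$, at a loss of $o(\delta)m$ in log-likelihood. The bound on $\tau$ still holds, so $\tau^2=o(\delta^{3/2})$.

\emph{Moving $D$.} Let $x$ be the point of $T^-$ where the edge at $D$ is attached. Put $\xi=1/(4H^4)$, and let $y$ be the point of the edge at $C$ that lies a fraction $\xi$ of the way from its inner end to $C$. Attach the edge at $D$ to $y$ instead of $x$. The resulting tree is in $\mathcal W$ and has bounded edge lengths.

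The law of the letters on $T^-$ is unchanged. Write $\sigma_x,\sigma_y$ for the letters at $x,y$. A column with a gap in row $D$ keeps its likelihood. For a column with a letter $d$ in row $D$, the likelihood is multiplied by
\begin{equation}\label{E:factor}
\frac{\E[M(\sigma_y,d)\mid F]}{\E[M(\sigma_x,d)\mid F]},
\end{equation}
where $F$ is the event that the other leaves show the letters prescribed by the column. Since $T'\notin\mathcal W$, both $x$ and the inner end of the edge at $C$ lie on paths between background leaves. There are five cases.
\begin{itemize}
\item For $(-,-,d)$ the factor \eqref{E:factor} is $1$.
\item For $(a,a,d)$, on $F$ we have $\sigma_x=\sigma_y=a$ unless $T^-$ carries at least two substitutions. The factor is $1+O(\tau^2)$.
\item For $(a,-,d)$ and $(-,a,d)$ the factor is $1+O(\tau)$. These columns are variable.
\item For $(a,c,d)$ with $c\neq a$, the probability of $F$ is at least a constant times $\delta^{3/2}$, while two substitutions on $T^-$ have probability $O(\tau^2)$. So given $F$, with probability $1-o(1)$ there is exactly one substitution. It must lie on the edge at $C$, where its position is uniform. The factor is
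\[
1-\xi+\xi\,\frac{M(c,d)}{M(a,d)}+o(1).
\]
These columns are also variable. The factor is $1+o(1)$ if $d\notin\{a,c\}$.
\item For an irregular column the factor is at least $1/(2H)$, by \eqref{E:M}.
\end{itemize}
By (i), all error terms together contribute $o(\delta)m$. Using $\log(1+z)\ge z-z^2$ for $z\ge-1/2$, the gain in log-likelihood is at least
\begin{align*}
&N_{011}\log\big(1+\xi(R-1)\big)+N_{010}\log\big(1-\xi(1-1/R)\big)-o(\delta)m\\
&\qquad\ge\xi(1-1/R)(RN_{011}-N_{010})-\xi^2H^3\delta m-o(\delta)m\\
&\qquad\ge\Big(\frac1{16H^5}-o(1)\Big)\delta m .
\end{align*}
This exceeds $\kappa\delta m$ for small $\eta$.
\end{proof}

\subsubsection{Reduction to two words}

In the next three lemmas, all background leaves carry the same word $x$, while $C$ carries $y$ and $D$ carries $z$. We let $\alpha$ be an admissible alignment of these $n$ words.

\begin{lemma}[Equal background rows]\label{L:rows}
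The background rows of $\alpha$ are identical. In setting (P), the alignment that $\alpha$ induces on $x$ and $y$ is optimal.
\end{lemma}

\begin{proof}
Two rows have cost zero exactly when they are identical. Suppose first that $\alpha$ is optimal. Choose a background row whose costs with $C$ and $D$ have the smallest sum, and replace every background row by a copy of it. This lowers the cost unless the rows were already identical.

In setting (P), we prove both claims by induction up the guide tree, at the vertices that do not have $D$ below them. Given the claims for the two children, there is a merge in which every pair of rows from opposite sides has its least possible cost. If one side is $\{C\}$, use an optimal alignment of $x$ and $y$. Otherwise both sides have background rows, and we match those rows letter by letter. The costs of pairs on the same side are fixed. So every merge of least cost also minimizes each pair from opposite sides, which gives the claims. The final merge with $D$ preserves them.
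\end{proof}

The cost of $\alpha$ is thus
\begin{equation}\label{E:three}
w\,\cost_{xy}+w\,\cost_{xz}+\cost_{yz},
\end{equation}
where the three terms refer to the induced pairwise alignments. For an alignment $P$ of $x$ and $z$, let $P(i)$ be the letter or gap that faces $x_i$.

\begin{lemma}[At most one substitution at $C$]\label{L:subst}
Suppose that $y=x$, and put $h=0$; or that $y$ arises from $x$ by replacing $x_i=a$ with $c\ne a$, and put
\[
h(P)=s\,\ind\{P(i)=a\}-s\,\ind\{P(i)=c\}.
\]
Then row $C$ of $\alpha$ has its gaps in the same columns as the background rows, and the alignment induced on $x$ and $z$ minimizes $(w+1)\cost(P)+h(P)$.
\end{lemma}

\begin{proof}
Since $x$ and $y$ have equal lengths, we identify alignments of $y$ and $z$ with alignments of $x$ and $z$. Viewed as an alignment of $y$ and $z$, the alignment $P$ costs $\cost(P)+h(P)$. Let $\alpha_P$ be the alignment of all $n$ words in which every row other than $D$ is aligned to $z$ by $P$. Its cost is
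\[
ws\,\ind\{y\ne x\}+(w+1)\cost(P)+h(P).
\]
So the second claim follows from the first, in all three settings.

If the gaps of row $C$ differ from those of the background rows, the induced alignment of $x$ and $y$ has a gap in each row, and $\cost_{xy}\ge2g>s$. In setting (P) this contradicts Lemma~\ref{L:rows}. In the other settings, let $P$ and $Q$ be the alignments that $\alpha$ induces on $x,z$ and on $y,z$. By \eqref{E:three},
\begin{align*}
\cost(\alpha)-\frac{w\,\cost(\alpha_P)+\cost(\alpha_Q)}{w+1}
&\ge 2wg-ws+\frac{w}{w+1}\big(h(Q)-h(P)\big)\\
&\ge w\Big(2g-\frac{n+1}{n-1}\,s\Big)>0 .
\end{align*}
Thus $\alpha_P$ or $\alpha_Q$ is cheaper than $\alpha$, a contradiction.
\end{proof}

\begin{lemma}[One indel at $C$]\label{L:indel}
Suppose that $y$ arises from $x$ by one indel, and $z$ arises from $x$ by at most one mutation. In setting (S2), suppose that the latter mutation is not an indel. Then no column of $\alpha$ has different letters in the background rows and row $C$.
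\end{lemma}

\begin{proof}
The least cost of aligning $x$ and $y$ is $g$, and such a column forces $\cost_{xy}\ge g+s$. Lemma~\ref{L:rows} then settles setting (P).

In the other settings, compare $\alpha$ with the alignment $\beta$ that records the given mutations, with each inserted letter in a column of its own. It is optimal on $x,y$ and on $x,z$. If $\alpha$ has such a column, optimality and \eqref{E:three} give
\begin{equation}\label{E:gain}
\cost_{yz}(\alpha)\le\cost_{yz}(\beta)-ws .
\end{equation}
If $z$ arises without an indel, then $\cost_{yz}(\beta)\le g+s$, while $\cost_{yz}(\alpha)\ge g$ because $y$ and $z$ have different lengths. This contradicts \eqref{E:gain}, as $w\ge2$.

Otherwise we are in setting (S1), so $2g<(w+1)s$. If $y=z$, we may choose $\beta$ with $\cost_{yz}(\beta)=0$, and \eqref{E:gain} fails. If $y\ne z$, it fails because $\cost_{yz}(\beta)\le2g$ and $\cost_{yz}(\alpha)\ge\min\{s,g\}>2g-ws$.
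\end{proof}

\subsection{Localizing the alignment}\label{S:local}

\subsubsection{Anchors and loose intervals}

A run of gaps cannot cross a gap-free column, so costs add when an alignment is cut at such a column. Splicing therefore gives the following \emph{cutting property}. The part of an admissible alignment between two gap-free columns, or between one of them and an end, is admissible for the words it contains. In setting (P), the splicing is applied at each vertex of the guide tree. Likewise, such a part of an optimal pairwise alignment is optimal, and replacing it by another optimal part preserves optimality.

The \emph{family} of site $i$ consists of the root letter $X_i$ and all letters that descend from it, including through insertions. Letters inserted at the left end, and their descendants, are assigned to family $1$. The families are independent, and all but the first have the same law. We extend them to all $i\in\ZZ$ by independent copies with that law. For a finite interval $I$ of sites, let $X_I$ and $X_I^v$ be the words formed by the families of $I$ at the root and at leaf $v$.

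\begin{definition}
An \textbf{$I$-alignment} is an admissible alignment of the $n$ words $X^v_I$, or an optimal alignment of the two words $X_I$ and $X_I^D$. A site is an \textbf{anchor} of an $I$-alignment if its family has no mutation and the letters of that family form one column. A nonempty interval $I$ is \textbf{loose} if some $I$-alignment has no anchor. A site is \textbf{firm} if it lies in no loose interval.
\end{definition}

Whether $I$ is loose depends only on the families of $I$. A \emph{stretch} of a $[1,m]$-alignment is a maximal interval of sites in $[1,m]$ that are not anchors. By the cutting property, the columns containing the letters of a stretch $I$ form an $I$-alignment. Hence every stretch is loose, and every firm site of $[1,m]$ is an anchor of every $[1,m]$-alignment.

Let $k(I)\in\ZZ_+^5$ count the mutations of each type in the families of $I$, and write $|k|=k_1+\dots+k_5$. The following estimate is proved in the appendix.

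\begin{lemma}[Loose intervals are short]\label{L:loose}
Every loose interval contains a mutation. There are $K,\gamma>0$, depending only on $n$, $q$ and the costs, such that for every interval $I$ and every $k\ne0$,
\[
\P[I\text{ is loose},\ k(I)=k]\le e^{-\gamma|I|}\prod_{j=1}^5(Ku_j)^{k_j}.
\]
\end{lemma}

From now on $t$ is small enough that every $u_j\le1/(4K)$. Each site then lies in finitely many loose intervals almost surely. In particular, replacing family $1$ by an ordinary family changes the status of only finitely many intervals and sites. We may therefore compute limiting frequencies by the ergodic theorem for i.i.d.\ families.

\begin{lemma}[Clusters of mutations]\label{L:freq}
There is $K'$, depending only on $n$, $q$ and the costs, with the following property. Let $j_1,\dots,j_r$ be types, where $1\le r\le3$ and repetitions are allowed, and put $u=u_{j_1}\cdots u_{j_r}$.
\begin{enumerate}
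\item[(a)] With probability at least $1-K'u$, a given site lies in no loose interval containing distinct mutations of these types.
\item[(b)] W.h.p., in every admissible alignment of the leaf words, the stretches containing distinct mutations of these types have in total at most $2K'um$ sites and at most $2K'um$ columns.
\end{enumerate}
\end{lemma}

\begin{proof}
An $I$-alignment has at most $n(|I|+|k(I)|)$ columns. Let $f_i$ be the sum of this quantity over the loose intervals that contain site $i$ and have the listed mutations. A site lies in $\ell$ intervals of length $\ell$, and $\ell+|k|\le\ell\,2^{|k|}$. So Lemma~\ref{L:loose} gives
\[
\E f_i\le n\sum_{\ell\ge1}\ell^2e^{-\gamma\ell}\sum_k\prod_j(2Ku_j)^{k_j}\le K'u,
\]
where $k$ ranges over the count vectors that include the listed mutations. Part (a) follows from Markov's inequality, and part (b) from the ergodic theorem applied to $f_1+\dots+f_m$.
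\end{proof}

\subsubsection{Ambiguous deletions}

Call site $i$ an \emph{isolated substitution} if its family has exactly one mutation, of type~1, and the sites $i-1$ and $i+1$ are firm. Call it an \emph{ambiguous deletion} if the only mutation in families $i$ and $i+1$ is the deletion of $X_i$ on $e_D$, if
\[
X_{i-1}\ne X_i=X_{i+1}\ne X_{i+2},
\]
and if the sites $i-1$ and $i+2$ are firm. We count only those for which the two firm sites lie in $[1,m]$.

\begin{lemma}[Many ambiguous deletions]\label{L:gadgets}
If $t$ is small enough, then w.h.p.\ there are at least $tm/2$ isolated substitutions and at least $\mu tm/(5q)$ ambiguous deletions.
\end{lemma}

\begin{proof}
Without the requirement of firmness, the two events have probabilities
\[
t-O(t^2)\qquad\text{and}\qquad\frac{(q-1)^2}{q^3}\,\mu t-O(t^2)\ge\frac{\mu t}{4q}-O(t^2).
\]
We show that this requirement removes only $O(t^2)$. Suppose that a loose interval $I$ contains one of the two flanking sites.

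The existence of such an $I$ with $i\notin I$ has probability $O(t)$ by Lemma~\ref{L:freq}(a), and is independent of family $i$. That family has a mutation with probability $O(t)$, so this case contributes $O(t^2)$.

If $i\in I$, we claim that $I$ contains a second mutation. Otherwise, by Lemma~\ref{L:subst}, every $I$-alignment is given by an optimal alignment of $X_I$ and $X_I^D$. For a single substitution, the optimal alignment has no gap. For a single deletion, it has one gap and no mismatch, so the gap lies in the same run of equal letters as the deleted letter. In both cases the flanking site is an anchor, and $I$ is not loose. This proves the claim, and Lemma~\ref{L:freq}(a) bounds this case by $O(t^2)$. The ergodic theorem finishes the proof.
\end{proof}

\subsection{How ties are broken}\label{S:ties}

For $1\le i\le m$, let $S_i$ be the set of letters and gaps that face $X_i$ in at least one optimal alignment of $X$ and $X^D$. These sets do not depend on what happens along $e_C$. Define
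\[
U=\#\{i:S_i=\{X_i\}\},\qquad V=\#\{(i,c):c\in S_i\text{ is a letter other than }X_i\}.
\]

A site is \emph{plain} if its family has no mutation outside $e_D$. It is \emph{marked with $c$} if the only mutation of its family outside $e_D$ is a substitution to $c$ on $e_C$. Put $b=\lceil\delta^{-1/4}\rceil$. A site $i$ with $3b^2<i\le m-3b^2$ is \emph{clean} if it is plain or marked, all other sites within distance $3b^2$ are plain, and on each side of $i$ there is a firm site within that distance.

\begin{lemma}[Most sites are clean]\label{L:clean}
If $t$ is small enough, then w.h.p.\ all but $o(1)m$ sites are clean and plain, and only $o(\delta)m$ sites are marked and not clean.
\end{lemma}

\begin{proof}
In an interval of $3b^2$ sites, choose $b$ sites at mutual distance at least $3b$. Each lies in a loose interval of length at most $b$ with probability $O(t)\le1/2$, and these $b$ events are independent. By Lemma~\ref{L:loose}, one of the chosen sites lies in a longer loose interval with probability $O(b^2e^{-\gamma b})$. So the interval has no firm site with probability at most $2^{-b}+O(b^2e^{-\gamma b})=o(\delta)$.

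Sites fail to be plain independently, each with probability $O(\delta)$. Hence a site away from the ends fails to be clean and plain with probability $O(b^2\delta)+o(\delta)=o(1)$. It is marked and not clean with probability $O(b^2\delta^2)+o(\delta)=o(\delta)$. Now apply the ergodic theorem.
\end{proof}

\begin{lemma}[Ties are broken toward $C$]\label{L:ties}
Let $i$ be clean. In every admissible alignment, the letters of family $i$ in the rows other than $D$ lie in one column. The entry $d$ of row $D$ in that column satisfies the following.
\begin{enumerate}
\item[(a)] If $i$ is plain, then $d\in S_i$.
\item[(b)] If $i$ is marked with $c$ and $c\in S_i$, then $d=c$.
\item[(c)] If $i$ is marked and $S_i\ne\{X_i\}$, then $d\ne X_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the interval strictly between the nearest firm sites to the left and right of $i$. By the cutting property, $S_i$ is the set of values $Q(i)$ over optimal alignments $Q$ of $X_J$ and $X^D_J$.

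Lemma~\ref{L:subst} applies to the part of the admissible alignment that belongs to $J$. It gives the first claim, and shows that $d=P(i)$ for a minimizer $P$ of $(w+1)\cost+h$. If $i$ is plain, then $h=0$ and (a) follows. If $i$ is marked, then for every optimal $Q$,
\[
h(P)\le h(Q)+(w+1)\big(\cost(Q)-\cost(P)\big)\le h(Q).
\]
In case (b) some $Q$ has $h(Q)=-s$, which forces $P(i)=c$. In case (c) some $Q$ has $h(Q)\le0$, which forces $P(i)\ne X_i$.
\end{proof}

Let $p=\delta e^{-(1+\rho)\delta}/(q-1)$. This is the probability that a letter entering $e_C$ undergoes exactly one mutation there, a substitution to a specified letter.

\begin{lemma}[The four counts]\label{L:four}
If $t$ is small enough, then w.h.p.\ every admissible alignment satisfies
\begin{align}
N_{001}&\le V+o(1)m,\label{E:001}\\
N_{000}&\ge U+\frac{\mu t}{5q}\,m-o(1)m,\label{E:000}\\
N_{011}&\ge pV-o(\delta)m,\label{E:011}\\
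N_{010}&\le(q-1)pU+\big(\zeta t+O(t^2)+o(1)\big)\delta m,\label{E:010}
\end{align}
where $\zeta=0$ in settings (P) and (S1), and $\zeta=2K'\rho^2$ in setting (S2).
\end{lemma}

\begin{proof}
By Lemma~\ref{L:freq}(b), only $O(\delta)m$ columns lie in stretches with a mutation outside $e_D$. Each remaining column counted by $N_{001}$ contains the background letters of a plain site, and different columns have different sites. All but $o(1)m$ of these sites are clean, so Lemma~\ref{L:ties}(a) gives \eqref{E:001}.

The same lemma shows that each clean plain site counted by $U$ contributes a column to $N_{000}$. Next consider an ambiguous deletion $i$, with $X_i=a$. Between its two firm sites the word $aa$ is aligned optimally with $a$, by Lemma~\ref{L:subst}. This contributes one column to $N_{000}$. Also $S_i=S_{i+1}=\{a,-\}$, so neither site is counted by $U$. Different ambiguous deletions use disjoint pairs $\{i,i+1\}$, and Lemma~\ref{L:gadgets} gives \eqref{E:000}.

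Now condition on the root word and the evolution on all edges except $e_C$. This determines the sets $S_i$. W.h.p.\ only $O(\eta\delta)m$ families have a mutation of type~5. Each other site $i\ge2$ is marked with each $c\ne X_i$ with probability $p$, independently over sites. By Chebyshev's inequality, w.h.p.
\begin{align}
\#\{i:i\text{ is marked with some }c\in S_i\}&\ge pV-o(\delta)m,\label{E:mark1}\\
\#\{i:i\text{ is marked and }S_i=\{X_i\}\}&\le(q-1)pU+o(\delta)m.\label{E:mark2}
\end{align}
Lemma~\ref{L:clean}, Lemma~\ref{L:ties}(b) and \eqref{E:mark1} give \eqref{E:011}.

Finally, by Lemma~\ref{L:subst}, every column counted by $N_{010}$ lies in a stretch with a mutation outside $e_D$. We divide these stretches into three classes.
\begin{itemize}
\item The stretch has a mutation of type~5, or at least two mutations outside $e_D$. By Lemma~\ref{L:freq}(b), such stretches have $O(\eta\delta+\delta^2)m=o(\delta)m$ columns.
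\item Its only mutation outside $e_D$ has type~3, so it occurs at a marked site $i$. By Lemma~\ref{L:subst}, the column of site $i$ is the only variable column of the stretch. If $i$ is clean, Lemma~\ref{L:ties}(c) shows that this column is counted by $N_{010}$ only when $S_i=\{X_i\}$. By \eqref{E:mark2} and Lemma~\ref{L:clean}, this class contributes at most $(q-1)pU+o(\delta)m$.
\item Its only mutation outside $e_D$ has type~4. By Lemma~\ref{L:indel}, the stretch contributes nothing unless it has two mutations on $e_D$ or, in setting (S2), a mutation of type~2. By Lemma~\ref{L:freq}(b), this class contributes at most $(O(t^2)+\zeta t)\delta m$.
\end{itemize}
Adding the three bounds gives \eqref{E:010}.
\end{proof}

\subsection{Final bound on the likelihood ratio}\label{S:final}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Set $\mu_0=1/(160qK')$. In setting (S2) we have $\rho\le2\mu$, so in all three settings $\zeta\le\mu/(20q)$. We verify the hypotheses of Lemma~\ref{L:counts}. All statements below hold w.h.p.\ for every admissible alignment, provided that $t$ is small.

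By Lemma~\ref{L:freq}(b), the stretches have $O(t)m$ sites and columns in total. So there are at most $2m$ columns, $N_{000}\ge m/2$, and $N_{001}=O(t)m$. By Lemma~\ref{L:subst}, each isolated substitution contributes a column to $N_{001}$, so $N_{001}\ge tm/2$ by Lemma~\ref{L:gadgets}. Hence
\[
2\le R\le4q/t .
\]
By Lemmas~\ref{L:rows} and~\ref{L:subst}, irregular columns lie in stretches with a mutation of type~5, and variable columns lie in stretches with a mutation outside $e_D$. Their numbers are therefore $O(\eta\delta)m$ and $O(\delta)m$.

It remains to check hypothesis (iii). Since $R$ is bounded for fixed $t$, we may apply \eqref{E:011}, \eqref{E:001} and \eqref{E:000} in turn to get
\begin{align*}
RN_{011}&\ge RpN_{001}-o(\delta)m\\
&=(q-1)pN_{000}-o(\delta)m\\
&\ge(q-1)p\Big(U+\frac{\mu t}{5q}\,m\Big)-o(\delta)m .
\end{align*}
When we subtract \eqref{E:010}, the unknown quantity $U$ cancels. As $(q-1)p=(1-o(1))\delta$, we obtain
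\[
RN_{011}-N_{010}\ge\Big(\frac{\mu t}{5q}-\zeta t-O(t^2)-o(1)\Big)\delta m\ge\frac{\mu t}{10q}\,\delta m ,
\]
where we first take $t$ small and then $\eta$ small.

Thus (i)--(iii) hold with a constant $H$ that depends on $t$ but not on $\eta$ or $\delta$. After decreasing $\eta$ once more, Lemma~\ref{L:counts} gives \eqref{E:main}. Erasing columns that contain gaps leaves the four counts unchanged and preserves (i), which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
(a) Each isolated substitution gives a mismatch in every optimal alignment of $X$ and $X^D$. So their optimal cost is at least $stm/2$ w.h.p. Every other leaf word arises from $X$ by $O(\delta)m$ mutations w.h.p., and one mutation changes an optimal pairwise cost by at most $2g$. For small $\eta$, every pairwise cost that involves $D$ therefore exceeds every pairwise cost that does not. Average linkage then merges $D$ last.

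(b) Take the tree in $\mathcal W$ given by Lemma~\ref{L:counts}. Lengthening each of its edges by at most $\delta^2$ lowers the log-likelihood by at most $2nH\delta^2m$, which is at most $\kappa\delta m/2$ for small $\eta$. The trees so obtained fill a cube of side $\delta^2$ in a bounded region. Any such cube contains one of finitely many fixed open cubes, so its prior mass is bounded below independently of $m$ and $\alpha$. Hence w.h.p.\ the posterior odds against $\mathcal W$ are at most a constant times $e^{-\kappa\delta m/2}$.
\end{proof}

\section{Concluding remarks}\label{S:conclude}

Theorem~\ref{T:main} shows that the consistency of maximum likelihood does not survive the estimation of the alignment, even when that alignment is almost entirely correct. The bias arises because the letters are used to choose among equally plausible gap positions and are then treated as fresh evidence about the tree. A better search for the optimal alignment cannot remove it, nor can an exact guide tree.

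The theorem has limits. The costs are fixed before the tree is chosen. A union bound allows them to be selected from any fixed finite set that meets the hypotheses, but we do not cover costs that grow as the edges shrink. We also do not cover aligners based on posterior probabilities, or methods that average over alignments. The trees we use have very unequal edge lengths, and we have not tried to find the full region where the procedure fails.

Two extensions seem most worthwhile. The first is to decide whether the procedure can also fail under a molecular clock. The second is to allow rate variation across sites in the likelihood, since such a model might explain part of the shortage of columns without moving $D$.

\appendix

\section{A union bound over alignments}

\begin{proof}[Proof of Lemma~\ref{L:loose}]
Let $\ell=|I|$. The constants $K_1,K_2,K_3$ below depend only on $n$, $q$ and the costs. Call a column \emph{perfect} if it has the same letter in every row, and \emph{imperfect} otherwise. An alignment with $r$ imperfect columns has cost between $\min\{s,g_1\}\,r$ and $n^2\max\{s,g\}\,r$.

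\emph{Every $I$-alignment has at most $K_1|k|$ imperfect columns, where $k=k(I)$.} The mutated families contribute at most $2|k|$ letters to each word. So any set of at most $n$ of the words has a reference alignment, in which all unmutated sites form perfect columns, with at most $2n|k|$ imperfect columns. Comparing costs proves the claim for optimal alignments.

For progressive alignments we use induction up the guide tree. Suppose that the two alignments to be merged have $r_1$ and $r_2$ imperfect columns. Choose one row in each, and glue the two alignments along the reference alignment of these rows. A column in which the chosen row has a gap is padded with gaps on the other side. This merge has at most $r_1+r_2+2n|k|$ imperfect columns, so a merge of least cost has at most a constant times as many. There are $n-1$ merges, and the claim follows.

If $k=0$, all columns are perfect and every site is an anchor. So a loose interval contains a mutation. From now on $k\ne0$, and we put $r=K_1|k|$.

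\emph{The probability that there is no anchor.} Condition on the positions, times and types of all mutations, and on all letters of the mutated families. The letters $X_i$ at the unmutated sites remain independent and uniform.

The \emph{frame} of an alignment is its pattern of gaps together with the set of its imperfect columns. An $I$-alignment has at most $\ell+|k|+r$ columns. Since the word lengths are known, its frame is determined by the positions and gap patterns of its imperfect columns. For any $\theta\in(0,1]$, the number of frames for the two kinds of $I$-alignment is thus at most
\[
2\sum_{j\le r}\binom{\ell+|k|+r}{j}2^{nj}\le2\,\theta^{-r}(1+2^n\theta)^{\ell+|k|+r},
\]
where we take $K_1$ to be an integer. For a small fixed $\theta$ this is at most $K_2^{|k|}q^{\ell/4}$.

Fix a frame with no anchor. At least $\ell-|k|-r$ unmutated sites $i$ have their letter in the first row in a column that the frame declares perfect. Since $i$ is not an anchor, this column also contains a letter from another family, which must equal $X_i$. These equations define a graph on the letters. A component with $v$ unconditioned letters is satisfied with probability at most $q^{-v}$ if it also contains a conditioned letter. Otherwise $v\ge2$, and the probability is $q^{-(v-1)}\le q^{-v/2}$. Hence the frame occurs with probability at most $q^{-(\ell-|k|-r)/2}$.

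A union bound now shows that the conditional probability that $I$ is loose is at most
\begin{equation}\label{E:cond}
K_3^{|k|}e^{-2\gamma\ell},\qquad\text{where }\gamma=(\log q)/8 .
\end{equation}

\emph{The probability of the mutation counts.} On the event $k(I)=k$, the families of $I$ have at most $\ell+|k|$ letters at any point of the tree. The left end supplies at most one more place for an insertion. Integrating the mutation rates over the tree, and bounding the probability of no further mutation by $1$, gives
\[
\P[k(I)=k]\le\prod_{j=1}^5\frac{\big(u_j(\ell+|k|+1)\big)^{k_j}}{k_j!}\le e^{\gamma(\ell+|k|+1)}\prod_{j=1}^5\Big(\frac{5u_j}{\gamma}\Big)^{k_j}.
\]
The second inequality uses $y^j/j!\le a^{-j}e^{ay}$ with $a=\gamma/5$. Multiplying by \eqref{E:cond} proves the lemma.
\end{proof}

\end{document}
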